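# Spectra of neutrinos from heavy dark matter annihilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the neutrinos produced by heavy dark matter annihilating in the Sun and the Earth. We use the complete three-flavor equation for oscillations, absorption and regeneration. An exact sum rule shows that the high-energy cascade factorizes from oscillations and from the density profile. We deduce that the 'limit spectrum' exists for arbitrary mixing parameters and a wide class of cross sections. It depends on the annihilation only through the numbers of injected $\nu_\tau$ and $\bar\nu_\tau$. For parton-model cross sections in the Sun, the leading corrections fall as $m_{\rm DM}^{-0.76}$ and $m_{\rm DM}^{-0.85}$, and we give their dependence on the annihilation channel. At fixed composition and negligible $\tau$ mass, we also obtain the regenerated spectrum in closed form, up to an explicitly bounded effect of oscillations. Finally, we bound the number of events needed to measure the mass.

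## 1 Introduction

Dark Matter (DM) captured by the Sun or the Earth can annihilate into neutrinos, which oscillate and scatter on their way out. Cirelli et al. [1] computed the resulting spectra by solving numerically an equation for the flavor density matrix. Later computations are WimpSim [2], PPPC4DMν [3] and χaroν [4]; the last includes electroweak showers and reaches 10 PeV. Current analyses [5] use such codes, one mass and one channel at a time.

For $m_{\rm DM}\gg$ TeV the numerical spectra approach a common shape. This is due to $\nu_\tau$ regeneration [6], and the shape was first fitted by a log-normal [7, 8]. Ref. [1] named it the 'limit spectrum' and derived an exponential form from three simplifications: equal populations of all flavors, flat re-injection spectra, and cross sections linear in energy. Barger et al. [9] noted that regeneration violates the first. Bell and Petraki [10] treated realistic re-injection spectra to first order, with averaged oscillations.

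Without oscillations there are iterative and matrix methods [11]. Scale-invariant equations of this kind have also been studied in probability and fragmentation theory [12, 13]. To our knowledge, neither the existence of the limit nor the approach to it has been derived for the complete equation.

Sections 2 and 3 set up the problem and derive the sum rule. In section 4 we prove factorization and the existence of the limit, with none of the three simplifications. In section 5 we find the mass dependence and the shape for the Sun. Section 6 discusses the reconstruction of DM properties.

Adjoint transport equations, Mellin transforms and coupling of Markov chains are standard tools [14]. The numbers below are evaluations of analytic formulæ; no simulation is used.

## 2 Neutrino production

We allow arbitrary flavor-diagonal injection spectra $dN_\ell/dE$ and $d\bar N_\ell/dE$, with $\ell=e,\mu,\tau$. They may contain lines and electroweak corrections. As in [4], solar neutrinos are produced at the center, and we assume the same for the Earth.

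We follow neutrinos above an arbitrary fixed threshold $E_{\rm th}>0$. This is exact, because energies never increase. The source will enter through the moments

$$
Q_\ell(s)=\int E^{-s}\,dN_\ell,\qquad Q(s)=\sum_\ell\,[Q_\ell(s)+\bar Q_\ell(s)],\qquad n_\tau=Q_\tau(0),\qquad \bar n_\tau=\bar Q_\tau(0). \tag{1}
$$

The integrals may start at $E_{\rm th}$ or at zero; our error terms cover the difference.

## 3 Neutrino propagation: oscillations, scatterings and a sum rule

The evolution equation is [1, 15]

$$
\frac{d\rho}{dr}=\mathcal L(r)\rho\equiv-i[H,\rho]+\sum_{t=p,n}N_t(r)\,\mathcal C_t\rho,\qquad H=\frac{m^\dagger m}{2E}+\sqrt2G_FN_p\Pi_e . \tag{2}
$$

Here $\Pi_\ell$ projects on flavor $\ell$. For each target nucleon, with $z=E/E'$,

$$
(\mathcal C\rho)(E)=-\tfrac12\{\Sigma,\rho(E)\}+\int_E^\infty\frac{dE'}{E'}\Big[k_N\,\rho(E')+k_\tau\,\rho_{\tau\tau}(E')\,\Pi_\tau+\bar k_s\,\bar\rho_{\tau\tau}(E')\,(\Pi_e+\Pi_\mu)\Big]. \tag{3}
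$$

The kernels $k(E',z)$ are cross sections per unit $z$. They describe neutral-current (NC) scattering, $\nu_\tau$ regeneration by charged currents (CC), and secondary neutrinos from $\tau$ decays. The total cross sections are $\Sigma={\rm diag}(\sigma_e,\sigma_\mu,\sigma_\tau)$, with $\sigma_\tau=\int_0^1(k_N+k_\tau)\,dz$.

Barred quantities refer to antineutrinos, which obey the conjugate equation. We also write $\rho$ for the pair $(\rho,\bar\rho)$, and $\rho_{\rm out}$ for its value at the surface $r=R$. Errors are measured by

$$
\|\rho\|=\int_{E_{\rm th}}^\infty dE\;({\rm Tr}|\rho|+{\rm Tr}|\bar\rho|).
$$

Oscillations between the surface and the detector cannot increase this norm.

### 3.1 Assumptions

The letters $c,C$ denote positive constants that may change from line to line. They can depend on the body, the threshold and the neutrino parameters, but never on the injection spectrum. We assume the following for both targets, and for both $\nu$ and $\bar\nu$.

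1. **Medium.** The densities are piecewise $C^1$ and vanish for $r>R$. The central density is non-zero, and $|dN_t/dr|\le Cr$ near the center.
2. **Growth.** There are a function $\sigma(E)>0$ and a number $0<\beta<1$ such that $\sigma_\ell\le C\sigma$, and $z\le\sigma(zE)/\sigma(E)\le z^\beta$ for $0<z\le1$.
3. **Absorption.** $\sigma_{e,\mu}-\int k_N\,dz\ge c\sigma$.
4. **Inelasticity.** $k_N\ge c\sigma$, and $\int(k_N+k_\tau+k_s)z^{-\beta}dz\le C\sigma$.
5. **Energy conservation.** $\int z(k_\tau+2k_s)\,dz\le\int k_\tau\,dz$.

These conditions allow a varying composition, the density jumps of the Earth, $\tau$-mass effects, and the slower growth of cross sections caused by the $W,Z$ propagators.

Appendix A proves two consequences:

$$
\|\rho(r')\|\le C\|\rho(r)\|\quad(r\le r'\le R),\qquad \int dE\,\sigma(E)\,{\rm Tr}(\rho+\bar\rho)(r,E)\le\frac Cr . \tag{4}
$$

The second holds for one neutrino injected at the center with any energy.

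### 3.2 The sum rule

Let $O(E),\bar O(E)$ be Hermitian matrices of norm at most one. They define an observable $\langle O,\rho\rangle=\int dE\,{\rm Tr}(O\rho+\bar O\bar\rho)$ at the surface. Evolve it backwards according to $dW/dr=-\mathcal L^\dagger W$, with $W(R)=O$.

Then $\langle W,\rho\rangle$ is constant, so $W(0,E)$ is the signal expected from a neutrino injected with energy $E$. By (4), $W$ is bounded uniformly in $r$ and $E$. We set $W=0$ below threshold.

Inject one neutrino with energy $E_0$ in any flavor state. On $[E_{\rm th},E_0]$ the operator $\mathcal L$ is bounded, so we can differentiate $\langle W,\mathcal L\rho\rangle$. The terms from $dW/dr$ and $d\rho/dr$ cancel, and integration gives

$$
\langle W,\mathcal L\rho\rangle_{r=0}=\langle O,\mathcal L_{\rm vac}\,\rho_{\rm out}\rangle-\int_{(0,R]}\langle W,d\mathcal L\,\rho\rangle . \tag{5}
$$

Here $\mathcal L_{\rm vac}$ describes vacuum oscillations, and the integral includes density jumps.

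The first term on the right is bounded. The operator $d\mathcal L$ contains only density gradients. By (4), the integral is therefore at most $C\sum_t\int|dN_t|/r$, which is finite by assumption 1. Hence **the left side is bounded uniformly in $E_0$**, although the collision rates in it grow as $\sigma(E_0)$.

The Hamiltonian part of the left side is also bounded. It follows that $\mathcal C_0^\dagger W(0)$ is bounded, where $\mathcal C_0=\sum_tN_t(0)\mathcal C_t$. Write $W(E)=W(0,E)$, average the cross sections over the central composition, and divide by them. For $E\ge E_{\rm th}$ we obtain

$$
W_{\ell\ell'}(E)=\int_0^1p_{\ell\ell'}\,W_{\ell\ell'}(zE)\,dz+O(1/\sigma(E)),\qquad \ell\ell'\ne\tau\tau, \tag{6}
$$

$$
W_{\tau\tau}(E)=\int_0^1p\,W_{\tau\tau}(zE)\,dz+\int_0^1\frac{k_s}{\sigma_\tau}(\bar W_{ee}+\bar W_{\mu\mu})(zE)\,dz+O(1/\sigma(E)). \tag{7}
$$

The kernel $p_{\ell\ell'}=2k_N/(\sigma_\ell+\sigma_{\ell'})$ has integral at most $1-c$. The kernel $p=(k_N+k_\tau)/\sigma_\tau$ is a probability density with $p\ge c$. Oscillations and the density profile survive only in the error terms, which are uniform in $O$.

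## 4 Heavy DM in the Earth and in the Sun

We first record two estimates. Since $z^{-\delta}-1\le(\delta/\beta)z^{-\beta}$ for $0<\delta\le\beta$, every sufficiently small $\delta$ gives $\int p_{\ell\ell'}z^{-\delta}dz\le1-c$.

Suppose that the errors in (6) and (7) are at most $\epsilon E^{-\delta}$. Taking in (6) the supremum of $E^\delta|W_{\ell\ell'}|$ up to any finite energy gives

$$
|W_{\ell\ell'}(E)|\le C\epsilon E^{-\delta},\qquad\ell\ell'\ne\tau\tau . \tag{8}
$$

By assumption 4, the second integral in (7) obeys the same bound.

Next consider the Markov chain $X_0=E$, $X_{j+1}=zX_j$, with $z$ drawn from $p(X_j,z)$. Given $E_*\ge E_{\rm th}$, let $T$ be the first step with $X_T<E_*$. Each step at least halves the energy with probability $\ge c/2$. Each octave is thus visited at most $2/c$ times on average, so

$$
\mathbb E\sum_{j<T}(E_*/X_j)^s\le C_s\qquad\text{for every }s>0. \tag{9}
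$$

Iterating (7) up to step $T$ then gives

$$
W_{\tau\tau}(E)=\mathbb E\,W_{\tau\tau}(X_T)+O(\epsilon E_*^{-\delta}),\qquad E\ge E_* . \tag{10}
$$

### 4.1 Factorization

Given an injection spectrum $\rho_0$, let the neutrinos with $E\ge E_*$ collide according to $\mathcal C_0$, without moving or oscillating, until none remains at or above $E_*$. Call the outcome $\rho_0^*$.

**Result 1.** *Under assumptions 1–5, for every injection spectrum and every $E_*\ge E_{\rm th}$,*

$$
\big\|\rho_{\rm out}[\rho_0]-\rho_{\rm out}[\rho_0^*]\big\|\le\frac{C}{\sigma(E_*)}\times(\text{number injected with }E\ge E_*). \tag{11}
$$

To prove this, let $W^*(E)$ be the signal expected after the replacement. It equals $W$ below $E_*$. From $E_*$ upwards it obeys (6) and (7) with no error term.

The difference $W-W^*$ therefore vanishes below $E_*$. By assumption 2, it obeys (6) and (7) with $\epsilon=CE_*^\delta/\sigma(E_*)$. Eqs. (8) and (10) bound all its entries by $C/\sigma(E_*)$. Taking the supremum over $O$ gives (11).

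A solution of (2) up to $E_*$ can thus be extended to all DM masses. The error is of the order of the inverse optical depth at $E_*$ per injected neutrino, however many collisions occur.

### 4.2 The limit spectrum

**Result 2.** *Under assumptions 1–5 there are two non-zero spectra $L,\bar L$ and an exponent $\delta>0$, all independent of the source, such that*

$$
\big\|\rho_{\rm out}-n_\tau L-\bar n_\tau\bar L\big\|\le C\,Q(\delta). \tag{12}
$$

The bar on $\bar L$ labels the injected particle. Each of $L,\bar L$ has both a neutrino and an antineutrino component.

We can take $\epsilon=C$, so (8) handles every entry except $W_{\tau\tau}$. We show that this entry converges, using two properties of the landing energy $X_T$.

First, assumption 4 bounds the probability of jumping from $X$ to below $E'$ by $C(E'/X)^\beta$. Together with (9), this gives

$$
\Pr(X_T<\lambda E_*)\le C\lambda^\beta,\qquad \Pr(X_{T-1}\ge E_*/\lambda)\le C\lambda^\beta,\qquad 0<\lambda\le1. \tag{13}
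$$

Second, since $p\ge c$, the density of $X_T$ on $(0,E_*)$ is at least $c\,\mathbb E(1/X_{T-1})$. By (13) this is at least $\eta/E_*$, with $\eta>0$ independent of $E$ and $E_*$.

The landing energies $X_T,X'_T$ from any two starting points can therefore be coupled so that they coincide with probability at least $\eta$. Put $Z=\min(X_T,X'_T)/E_*\le1$. By (13) we can decrease $\delta$ until $\mathbb EZ^{-\delta}\le1+\eta/2$.

Let $\Omega(E)$ be the supremum minus the infimum of $W_{\tau\tau}$ on $[E,\infty)$. For any finite $E_{\max}$, the number $S=\sup_{E\le E_{\max}}E^\delta\Omega(E)$ is finite. For $E_{\rm th}\le E_*\le E_{\max}$, eq. (10) gives

$$
E_*^\delta\,\Omega(E_*)\le S\,\sup\mathbb E\big[Z^{-\delta};\,X_T\ne X'_T\big]+C\le(1-\eta/2)S+C ,
$$

where the supremum is over the two starting points. Below threshold $E^\delta\Omega\le C$ directly. Hence $S\le2C/\eta$ for every $E_{\max}$.

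So $W_{\tau\tau}(E)$ converges, with error $CE^{-\delta}$ uniformly in $O$. The output of a $\nu_\tau$ line is therefore Cauchy in norm as its energy grows. Calling its limit $L$, and repeating for antineutrinos, we obtain (12) by linearity.

It remains to show $L\ne0$. Collisions change $\int\rho_{\tau\tau}dE$ only by sending neutrinos below threshold. This has rate at most $C\sigma(E)(E_{\rm th}/E)^\beta\le C\sigma(E)^{1-\beta}$. By (4) and Hölder's inequality, the total loss rate, including oscillations, is at most $Cr^{\beta-1}$.

Thus $\int\rho_{\tau\tau}dE\ge1/2$ at some radius $r_0>0$ independent of $E_0$. By (4), at least $1/4$ of a neutrino there has $\sigma(E)\le4C/r_0$. This part escapes unscattered with a probability bounded away from zero, which completes the proof.

Ref. [1] set aside a pure $\nu_e$ source as a possible exception to universality. Eq. (12) shows that injected $\nu_\mu$ do not feed the limit either, even for maximal $\nu_\mu$–$\nu_\tau$ mixing. If showering produces many soft neutrinos, $Q(\delta)$ need not be small compared with $n_\tau$. One then applies (12) to the hard part of the source, or uses (11).

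## 5 Neutrinos from the Sun: mass dependence and shape

We now use the parton-model cross sections of [1], which are linear in energy. Normalized to the total cross section, the kernels at the solar center are

$$
f_N=A+Bz^2,\qquad f_{\tau,s}(z)=\int_z^1\frac{dy}{y}\,(c_0+c_2y^2)\,g_{\tau,s}(z/y). \tag{14}
$$

The polarized $\tau$ decay spectra are $g_\tau=\frac43(1-z^3)$ and $g_s=0.175\cdot4(1-z)^3$. Hadronic $\tau$ decays are treated at quark level. Define

$$
K_i(s)=\int_0^1z^sf_i\,dz,\qquad \Phi=1-K_N-K_\tau,\qquad \Phi_N=1-K_N=\frac{(s+\gamma)(s+\gamma')}{(s+1)(s+3)}, \tag{15}
$$

with $\gamma<\gamma'$. The constants in appendix B give $\gamma',\bar\gamma'>1$ and

$$
\gamma=0.76,\qquad\bar\gamma=0.85,\qquad \zeta\equiv-\frac{K_s(-\bar\gamma)}{\Phi(-\bar\gamma)}=0.42,\qquad \bar\zeta\equiv-\frac{\bar K_s(-\gamma)}{\bar\Phi(-\gamma)}=0.39 . \tag{16}
$$

### 5.1 The approach to the limit

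Fix $\theta$ with $\bar\gamma<\theta<1$. To leave room for mass effects, we allow relative corrections $O(E^{-\theta})$ to the total cross sections. We also allow corrections to (14) with $\int|\Delta f_i|\,dz=O(E^{-\theta})$. The profiles and mixing parameters remain as general as in section 3.

**Result 3.** *There are source-independent spectra $M_{e,\mu}$ and $\bar M_{e,\mu}$ such that, in norm,*

$$
\boxed{\begin{aligned}\rho_{\rm out}={}&n_\tau L+\bar n_\tau\bar L+\sum_{\ell=e,\mu}\big[Q_\ell(\gamma)-\bar\zeta\,\bar Q_\tau(\gamma)\big]M_\ell\\&+\sum_{\ell=e,\mu}\big[\bar Q_\ell(\bar\gamma)-\zeta\,Q_\tau(\bar\gamma)\big]\bar M_\ell+O\big(Q(\theta)\big).\end{aligned}} \tag{17}
$$

To this order, six fixed spectra describe all heavy masses and all channels. The weights do not depend on the oscillation parameters or on the density profile.

To derive (17), note that (6) and (7) now hold with the kernels (14). Their errors $S_{\ell\ell'}(E)$ are $O(E^{-\theta})$ and vanish below threshold. For ${\rm Re}\,s>0$, the transform $\hat W(s)=\int WE^{-s-1}dE$ satisfies

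$$
\hat W_{\ell\ell}=\frac{\hat S_{\ell\ell}}{\Phi_N}\quad(\ell=e,\mu),\qquad \hat W_{\tau\tau}=\frac{\hat S_{\tau\tau}}{\Phi}+\frac{K_s}{\Phi\,\bar\Phi_N}\big(\hat{\bar S}_{ee}+\hat{\bar S}_{\mu\mu}\big). \tag{18}
$$

The multipliers are rational and bounded at infinity, so we expand them in partial fractions. A constant term contributes $O(E^{-\theta})$. A term $(s+a)^{-n}$ acts as

$$
S\mapsto\int_0^E\frac{dE'}{E'}\Big(\frac{E'}{E}\Big)^a\,\frac{\ln^{n-1}(E/E')}{(n-1)!}\,S(E').
$$

For ${\rm Re}\,a>\theta$ this is $O(E^{-\theta})$. For $n=1$ and $a<\theta$ it equals $\hat S(-a)E^{-a}+O(E^{-\theta})$.

Appendix B shows that the only zero of $\Phi$ with ${\rm Re}\,s\ge-1$ is a simple one at $s=0$. The poles of $K_s$ lie at $s\le-1$. Only the simple poles at $0$, $-\gamma$ and $-\bar\gamma$ remain, giving

$$
W_{\ell\ell}=w_\ell E^{-\gamma}+O(E^{-\theta}),\qquad W_{\tau\tau}=w_\tau-\zeta(\bar w_e+\bar w_\mu)E^{-\bar\gamma}+O(E^{-\theta}),
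$$

and likewise for antineutrinos. The estimates are uniform in $O$. Hence $E^\gamma$ times the output of a $\nu_\ell$ line converges in norm, to a spectrum $M_\ell$. Integrating over the source gives (17).

The negative terms have a simple meaning. A $\nu_\tau$ of finite energy lacks the secondaries that it would have emitted while descending from higher energies.

### 5.2 Injected $\nu_e$ and $\nu_\mu$: bounds at finite mass

To obtain explicit constants, in the rest of section 5 we fix the composition and neglect $m_\tau$, as in [10]. The kernels (14) then hold everywhere.

Let $x\in[0,1]$ be the fraction of the column crossed, and let $E/\mathscr E$ be the total optical depth. Let $h$ be the maximum over $r$ of the column outside $r$ divided by the density at $r$. Then $r(x)\le-h\ln(1-x)$. Define $E_h=\Delta m^2h/4$, where $\Delta m^2$ is the largest mass splitting.

We use the representative inputs $1.5\cdot10^{12}\,{\rm g/cm^2}$ for the column, $h=10^5$ km and $\Delta m^2=2.5\cdot10^{-3}\,{\rm eV}^2$. They give $\mathscr E=133$ GeV, $\bar{\mathscr E}=216$ GeV and $E_h=317$ GeV.

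The total cross section is now flavor-blind. Expanding (2) in the number of collisions gives a sum over classical histories. The flavor state evolves unitarily between CC collisions, each of which measures it.

The block of $H$ connecting $\nu_\tau$ to the other flavors contains no matter term. Its norm is the standard deviation of $m^\dagger m/2E$ in the state $\nu_\tau$, which is at most $\Delta m^2/4E$. By Duhamel's formula, the amplitude to leave or enter $\nu_\tau$ along a segment is at most $\int dr\,\Delta m^2/4E$. Energies only decrease, so for a segment ending at $(x,E)$ the probability is at most

$$
q(x,E)=\min\{1,\;E_h^2\ln^2(1-x)/E^2\}. \tag{19}
$$

Let $P(E_0)$ be the probability that an injected $\nu_e$ or $\nu_\mu$ either escapes, with any energy, or produces a $\tau$. Let $p_C=\Phi_N(0)$ be the CC fraction.

**Result 4.** *For all mixing angles and all $E_0\ge E_*$,*

$$
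{}_2F_2\Big(\gamma,\gamma';1,3;-\frac{E_0}{\mathscr E}\Big)\le P(E_0)\le\Big(\frac{E_*}{E_0}\Big)^{\gamma}\Big[1-p_C+\frac{\mathscr E}{p_CE_*}+2.41\frac{E_h^2}{E_*^2}\Big]. \tag{20}
$$

The left side is asymptotic to $0.27(\mathscr E/E_0)^\gamma$. At 10 TeV this is 1%, whereas the unscattered fraction is $e^{-75}$. For $E_*=1$ TeV the right side is below $0.7({\rm TeV}/E_0)^\gamma$. For antineutrinos the two coefficients are $0.19$ and $0.8$.

**Lower bound.** Let $n(x,E)$ be the flavor-summed flux that has had no CC collision. Oscillations drop out of it. Its moments $n_s=\int E^sn\,dE$ obey $\mathscr E\,dn_s/dx=-\Phi_N(s)n_{s+1}$. Summing the Taylor series in $x$ gives

$$
n_s(1)=E_0^s\,{}_2F_2(s+\gamma,s+\gamma';s+1,s+3;-E_0/\mathscr E).
$$

The case $s=0$ is the lower bound. The standard large-argument expansion [16] gives

$$
n_s(1)\sim\mathscr E^s\Big(\frac{\mathscr E}{E_0}\Big)^\gamma\frac{\Gamma(s+1)\Gamma(s+3)\Gamma(\gamma'-\gamma)}{\Gamma(s+\gamma')\Gamma(1-\gamma)\Gamma(3-\gamma)} . \tag{21}
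$$

The coefficient grows faster than exponentially in $s$. For a large fixed $s$, at least half of $n_s$ therefore comes from above $E_{\rm th}$. By Cauchy–Schwarz, the number above threshold is at least $n_s^2/4n_{2s}\ge cE_0^{-\gamma}$. Thus $M_\ell$ and $\bar M_\ell$ are non-zero in this model, and **the exponents in (17) cannot be improved**.

**Upper bound.** Since $\Phi_N(-\gamma)=0$, the weighted flux $(E_0/E)^\gamma n$ is a probability distribution. Its mean obeys

$$
\mathscr E\,\frac{d\langle E\rangle}{dx}=-\Phi_N(1-\gamma)\langle E^2\rangle\le-p_C\langle E\rangle^2,
$$

so $\langle E\rangle\le\mathscr E/(p_Cx)$. There are three contributions to $P$, which we give in units of $(E_*/E_0)^\gamma$.

- Escape with $E\ge E_*$ contributes at most $\langle E\rangle_{x=1}/E_*\le\mathscr E/(p_CE_*)$.
- Production of a $\tau$ at $E\ge E_*$ has rate at most $p_CEq/\mathscr E$. It contributes at most $(E_h/E_*)^2\int_0^1\ln^2(1-x)\,dx/x$, and the integral is below $2.41$.
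- Falling below $E_*$ contributes at most $1-p_C$. Indeed, a jump from $E$ lands at $vE_*$ with density proportional to $A+B(E_*/E)^2v^2$ on $0<v<1$. The mean of $v^{-\gamma}$ is smallest for $E=E_*$, where it equals $1/(1-p_C)$. Conservation of the $E^{-\gamma}$ moment, with histories stopped at this jump, gives the bound.

Their sum is (20).

### 5.3 The shape of the regenerated spectrum

Follow an injected $\nu_\tau$ through its regenerations, leaving aside the secondaries that it emits. This amounts to setting $k_s=0$. Let $L_{\rm reg}(E)$ be its flavor-summed limit spectrum, with oscillations included. The secondaries add a non-negative term to it.

Define $b_1,b_2,b_3$ by

$$
\mathcal P(v)=v^3+(6-A-B)v^2+(12-6A-4B)v+8c_0=\prod_i(v+b_i), \tag{22}
$$

and introduce the Meijer function

$$
F(u)=\frac{\prod_i\Gamma(1+b_i)}{12}\;G^{4,0}_{3,4}\left(u\,\middle|\,\begin{matrix}b_1,b_2,b_3\\0,0,2,3\end{matrix}\right). \tag{23}
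$$

**Result 5.** *For all mixing angles and all energies,*

$$
e^{-(E_c/E)^3}F(E/\mathscr E)\le\mathscr E\,L_{\rm reg}(E)\le F(E/\mathscr E),\qquad E_c^3=0.22\,\frac{\pi^2}{3}(c_0+c_2)\,\mathscr E E_h^2 . \tag{24}
$$

Our inputs give $E_c\approx200$ GeV and $\bar E_c\approx300$ GeV. Above 700 GeV the two bounds agree within 3% for neutrinos and 8% for antineutrinos. Below $E_c$ the lower bound is weak.

At large $u$, $G^{4,0}_{3,4}\sim u^\omega e^{-u}$, where $\omega$ is the sum of the lower parameters minus the sum of the upper ones [16]. Hence the exact tail is

$$
L_{\rm reg}\propto E^{A+B-1}e^{-E/\mathscr E},\qquad A+B-1=-0.70\ (\nu),\quad-0.51\ (\bar\nu). \tag{25}
$$

It is neither a log-normal nor a pure exponential.

To prove (24), first set $H=0$. With $f=f_N+f_\tau$, the flux obeys

$$
\mathscr E\,\partial_xF_0=-EF_0+\int_E^\infty f(E/E')F_0(x,E')\,dE' . \tag{26}
$$

By the definition of the Meijer function,

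$$
\mu(s)\equiv\int_0^\infty u^sF\,du=\frac{\Gamma(s+1)^2\Gamma(s+3)\Gamma(s+4)}{12}\prod_i\frac{\Gamma(1+b_i)}{\Gamma(s+1+b_i)} .
$$

Thus $\mu(0)=1$, and eq. (B1) gives $\Phi(s)\mu(s+1)=s\mu(s)$. This is the moment recursion known for self-similar Markov processes [12]. It says that $F_0(x,E)=(x/\mathscr E)F(xE/\mathscr E)$ solves (26).

Injecting $F_0(x_0,E)$ therefore produces $F_0(1+x_0,E)$. By linearity, (12) applies to this source with error $C\int E^{-\delta}|F_0|\,dE\propto x_0^\delta$. Letting $x_0\to0$ identifies $F_0(1,E)$ as the limit spectrum for $H=0$. In particular, $F\ge0$.

Oscillations multiply each history by the probability of finding flavor $\tau$ at all its CC collisions. This factor is at most one, which proves the upper bound. Appendix C proves the lower bound.

## 6 Reconstructing the DM properties

Consider equal neutrino and antineutrino sources, with equal $e$ and $\mu$ spectra. Suppose that they scale with $E/m_{\rm DM}$, with $n_\tau>0$ and $Q(\theta)$ finite. Eq. (17) becomes

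$$
\frac{\rho_{\rm out}}{n_\tau}=L+\bar L+\frac{\xi}{m_{\rm DM}^{\gamma}}(M_e+M_\mu)+\frac{\bar\xi}{m_{\rm DM}^{\bar\gamma}}(\bar M_e+\bar M_\mu)+O(m_{\rm DM}^{-\theta}). \tag{27}
$$

Tree-level injection spectra give the following coefficients.

| Channel | $\xi$ | $\bar\xi$ |
|---|---|---|
| $\nu\bar\nu$, equal flavors | $0.61$ | $0.58$ |
| $\nu_\tau\bar\nu_\tau$ | $-0.39$ | $-0.42$ |
| $\tau^+\tau^-$, left-handed $\tau^-$ | $-0.06$ | $0.05$ |
| $\tau^+\tau^-$, right-handed $\tau^-$ | $-2.3$ | $-4.5$ |

The third row is small because the primary $\tau$ then has the same polarization as those produced in CC collisions. From (16),

$$
\bar\xi=\frac{\Phi_N(-\bar\gamma)}{\Phi(-\bar\gamma)}\int_0^1z^{-\bar\gamma}g_s\,dz ,
$$

which would vanish exactly if $\gamma=\bar\gamma$. The same holds for $\xi$.

To this order the shape measures only $\xi m_{\rm DM}^{-\gamma}$ and $\bar\xi m_{\rm DM}^{-\bar\gamma}$. This is the heavy-mass form of the degeneracy between mass and branching ratios seen in [1].

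Now leave the total rate free. Sort $\mathcal N$ events into finitely many bins, each with bounded response and each populated by the limit spectrum. For masses $m_{\rm DM}$ and $m'_{\rm DM}\ge m_{\rm DM}$, the bin probabilities $\pi_i,\pi'_i$ differ by $O(m_{\rm DM}^{-\gamma})$.

The relative entropy of the two samples is at most

$$
\mathcal N\sum_i\frac{(\pi_i-\pi_i')^2}{\pi_i'}\le C\mathcal N\,m_{\rm DM}^{-2\gamma}.
$$

By Pinsker's inequality, no test can separate the masses at fixed confidence and power unless

$$
\mathcal N\ge c\,m_{\rm DM}^{2\gamma},\qquad 2\gamma\approx1.5 . \tag{28}
$$

## 7 Conclusions

We derived the heavy-DM spectrum from the complete density-matrix equation.

- For general cross sections, in the Sun and in the Earth, the high-energy cascade factorizes, eq. (11). The limit exists and retains only the numbers of injected $\nu_\tau$ and $\bar\nu_\tau$, eq. (12).
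- For parton-model cross sections, eq. (17) gives the leading dependence on mass and channel.
- At fixed composition and negligible $m_\tau$, eqs. (20) and (24) give explicit two-sided bounds that include oscillations.

These results have limits. We have not evaluated the constants in (11), (12), (17) and (28), so those statements are asymptotic. The numerical exponents refer to linear cross sections, which approximate the real ones up to about 10 TeV. The closed form omits the secondaries and is accurate only well above $E_c$.

We also inherit the approximations of eq. (2). It assumes prompt $\tau$ decays, and neglects scattering on electrons and neutrinos from hadronic showers. These effects must be reconsidered at PeV energies and beyond.

The complete spectra $L,\bar L,M_\ell,\bar M_\ell$ still require a numerical solution. By (17), it needs to be done only once for all heavy masses and channels.

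## Appendix A: Bounds on the neutrino number and collision rate

**Number.** First set $H=0$, so that the diagonal entries of $\rho$ evolve on their own. Fix $r'$ and define

$$
N=N_p+N_n,\qquad y=1+\sigma(E)\int_r^{r'}N\,dr'',\qquad\psi=y^{-\varepsilon}.
$$

Give weight $\psi$ to flavors $e,\mu$ and weight $1+J(1-\psi)$ to flavor $\tau$, for both $\nu$ and $\bar\nu$. We show that the weighted number cannot increase if $\varepsilon$ is small and $J$ is large. Dropping neutrinos below threshold only decreases it.

We have $\partial_r\psi=\varepsilon N\sigma\psi/y$ and $\psi(E)\le\psi(zE)\le z^{-\varepsilon}\psi(E)$. Per unit target density, the weight of a $\nu_e$ or $\nu_\mu$ changes at a rate at most

$$
\psi\Big[\varepsilon\sigma-\sigma_\ell+\int k_Nz^{-\varepsilon}dz\Big]\le\psi\sigma\,(C\varepsilon-c).
$$

This is negative for small $\varepsilon$. For a $\nu_\tau$ the rate is

$$
-J\varepsilon\sigma\frac\psi y-J\int(k_N+k_\tau)[\psi(zE)-\psi(E)]\,dz+2\int k_s\psi(zE)\,dz .
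$$

For $z\le2^{-1/\beta}$ we have $\sigma(zE)\le\sigma(E)/2$, and so $\psi(zE)-\psi(E)\ge\varepsilon\psi\,(y-1)/2y$. Since $k_N\ge c\sigma$, the first two terms sum to at most $-cJ\varepsilon\sigma\psi$. The last is at most $C\sigma\psi$. The rate is therefore negative for large $J$.

All weights equal one at $r'$ and never exceed $1+J$. The evolution preserves positivity. Splitting $\rho$ into positive and negative parts shows that the evolution has norm at most $1+J$.

Above threshold $H$ is bounded. Its Dyson series multiplies this norm by at most $\exp[2(1+J)R\sup\|H\|]$. This proves the first bound in (4).

**Collision rate.** Put $n={\rm Tr}(\rho+\bar\rho)$ and $Y=\int\sigma^{1/\beta}n\,dE$. Oscillations do not change $Y$. By assumption 2, $\sigma(zE)^{1/\beta}\le z\,\sigma(E)^{1/\beta}$. Assumption 5 and $\int(1-z)k_N\,dz\ge c\sigma$ then give

$$
\frac{dY}{dr}\le-cN\int\sigma^{1+1/\beta}n\,dE\le-cN\,Y^{1+\beta}.
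$$

The second step uses Hölder's inequality and $\int n\,dE\le C$. Integration gives $Y^\beta\le C/\int_0^rN\,dr'\le C/r$. Hölder's inequality once more gives $\int\sigma n\,dE\le CY^\beta\le C/r$.

## Appendix B: Cross sections

For $N_p=2N_n$, the quark momentum fractions of [1] are $p_u=0.2167$, $p_d=0.1833$, $p_{\bar u}=0.04$ and $p_{\bar d}=0.05$. We take $\sin^2\theta_W=0.23$. In units of $2G_F^2m_NE/\pi$, the cross sections per unit lepton energy fraction are:

| | NC | CC | Total |
|---|---|---|---|
| $\nu$ | $0.0601+0.0199z^2$ | $0.1833+0.04z^2$ | $0.2634$ |
| $\bar\nu$ | $0.0199+0.0601z^2$ | $0.05+0.2167z^2$ | $0.1622$ |

Dividing by the totals gives $A+B/3+c_0+c_2/3=1$. The numbers $1-\gamma$ and $1-\gamma'$ are the roots of $v^2+(2-A-B)v-2A$.

| | $A$ | $B$ | $c_0$ | $c_2$ | $\gamma$ | $\gamma'$ |
|---|---|---|---|---|---|---|
| $\nu$ | 0.228 | 0.076 | 0.696 | 0.152 | 0.7638 | 2.932 |
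| $\bar\nu$ | 0.123 | 0.371 | 0.308 | 1.336 | 0.8514 | 2.655 |

With $K_C=c_0/(s+1)+c_2/(s+3)$, the transforms are

$$
K_N=\frac A{s+1}+\frac B{s+3},\qquad K_\tau=\frac{4K_C}{(s+1)(s+4)},\qquad K_s=\frac{0.175\cdot24\,K_C}{(s+1)(s+2)(s+3)(s+4)} .
$$

They give $\zeta=17.3/41.2$ and $\bar\zeta=3.78/9.64$. Using the normalization,

$$
\Phi(s)=\frac{s\,\mathcal P(s+1)}{(s+1)^2(s+3)(s+4)} . \tag{B1}
$$

All coefficients of the cubic (22) are positive. The normalization also gives $6-A-B\ge3$ and $12-6A-4B\ge12c_0$. The product of these two coefficients thus exceeds $8c_0$. By the Routh–Hurwitz criterion, all roots of $\mathcal P$ have negative real part. Hence every zero of $\Phi$ other than $s=0$ has ${\rm Re}\,s<-1$.

For the last row of the table in section 6, the primary decay spectra are $2(1-z)^2(1+2z)$ for $\nu_\tau$ and $0.175\cdot12z(1-z)^2$ for each light flavor.

## Appendix C: Oscillations and regeneration

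We prove the lower bound in (24) in four steps.

**The function $e^uF(u)$ is non-increasing.** Put $I(z)=\int_0^zf$. Since $\int_0^1z^{s-1}I\,dz=\Phi(s)/s$, the moment recursion is equivalent to

$$
F(u)=\int_u^\infty\frac{I(z)}{z}F(u')\,du',\qquad z=u/u'. \tag{C1}
$$

Explicitly, $f_\tau=\frac43c_0[-\ln z-\frac13(1-z^3)]+\frac23c_2(1-3z^2+2z^3)$. Therefore

$$
I-zf=\tfrac43c_0\big(z-\tfrac14z^4\big)+c_2\big(\tfrac43z^3-z^4\big)-\tfrac23Bz^3\ge z^3\big(c_0+\tfrac13c_2-\tfrac23B\big)\ge0
$$

for both $\nu$ and $\bar\nu$. So $I/z$ is non-increasing. Differentiating (C1) gives $F'\le-F$.

**A bound on the kernel.** From (14),

$$
f_\tau(z)\le\tfrac43(c_0+c_2)\int_z^1\frac{1-v^3}{v}\,dv\le\tfrac23(c_0+c_2)\frac{(1-z)(1-z^3)}{z}\le\kappa\,\frac{1-z}{z^3},
$$

with $\kappa=0.22(c_0+c_2)$. The last step uses $z^2(1-z^3)<0.33$. Combining this with the first step and with (19),

$$
\int_E^\infty q(x,E')f_\tau(E/E')F_0(x,E')\,dE'\le F_0(x,E)\,\frac{\kappa E_h^2\ln^2(1-x)}{E^3}\int_E^\infty(E'-E)\,e^{-x(E'-E)/\mathscr E}dE' .
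$$

The right side equals $\mathscr EF_0\,\partial_x\Lambda$, where

$$
\Lambda(x,E)=\frac{\kappa\mathscr EE_h^2}{E^3}\int_0^x\frac{\ln^2(1-x')}{x'^2}\,dx' . \tag{C2}
$$

At $x=1$ the integral is $\pi^2/3$, so $\Lambda(1,E)=(E_c/E)^3$.

**Comparison.** Replace $f$ in (26) by the non-negative kernel $f-qf_\tau$. The modified equation describes a neutrino that is lost with probability $q$ at each CC collision.

Since $\Lambda$ decreases with $E$, we have $e^{-\Lambda(x,E')}\ge e^{-\Lambda(x,E)}$ inside the integral. The previous step then shows that $G=e^{-\Lambda}F_0$ obeys

$$
\mathscr E\,\partial_xG\le-EG+\int_E^\infty(f-qf_\tau)\,G(x,E')\,dE' .
$$

The modified evolution preserves positivity. Its solution starting from $F_0(x_0,E)$ therefore stays above $G$, for any $x_0>0$.

**The heavy limit.** Inject a $\nu_\tau$ of energy $E_0$, and consider histories that end above $E_{\rm th}$. The segments ending in CC collisions before $x_0$ are disjoint. The sum of their transition amplitudes is thus at most $\varphi_0=E_h|\ln(1-x_0)|/E_{\rm th}$. The product of their survival probabilities is at least $1-\varphi_0^2$. Each later CC collision has survival probability at least $1-q$.

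The true flux is consequently at least $1-\varphi_0^2$ times the modified evolution of the $H=0$ flux at $x_0$. By result 2 and scale invariance, that flux tends in norm to $F_0(x_0,E)$ as $E_0\to\infty$. The modified evolution does not increase the norm, so

$$
L_{\rm reg}(E)\ge(1-\varphi_0^2)\,e^{-(E_c/E)^3}F_0(1,E).
$$

Letting $x_0\to0$ proves (24), since $E_{\rm th}$ is arbitrary.
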